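# Satisfiability for the probabilistic μ-calculus without determinization or games

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Song, Wang and Zhang proved that satisfiability of the probabilistic μ-calculus PμTL and emptiness of probabilistic alternating parity automata are in 2EXPTIME. Their proof, like the known proofs of the sharper EXPTIME bound, goes through determinization of ω-automata and parity games. We give a short, self-contained proof of the EXPTIME bound that uses neither. One lemma about lists shows that every model can be shrunk to exponential size. A plain elimination procedure then decides the problem.

## 1. Introduction

The main theorem of Liu, Song, Wang and Zhang [14, Theorem 10] states that emptiness of probabilistic alternating parity automata (PAPA) and satisfiability of PμTL are decidable in 2EXPTIME. We prove it in the following stronger form. In complexity statements, probability thresholds are rationals written in binary.

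**Theorem 1.** *Let $A$ be a PAPA with $n$ states and $d$ odd colours, and put $m=nd+1$.*

**(a)** *If $A$ accepts a finite or countable pointed Markov chain, then it accepts one with at most $N=2^n m^{2m}$ states.*

**(b)** *Emptiness of $A$ is decidable in time $2^{O(n^4\log n)}\,|A|^{O(1)}$, where $|A|$ is the length of the input.*

**(c)** *A closed PμTL formula with $n$ syntax-tree nodes can be translated in polynomial time into an $n$-state PAPA that accepts exactly its models.*

*Hence PAPA emptiness and PμTL satisfiability are in EXPTIME, and in particular in 2EXPTIME.*

### Previous results

The EXPTIME bound and the existence of exponential-size models are known for the logic.

- Cîrstea, Kupke and Pattinson [2] proved both for guarded formulas, as an instance of the coalgebraic μ-calculus.
- Chakraborty and Katoen [1] gave a small model theorem and a parity-game procedure for PμTL.
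- Song et al. [18] proved EXPTIME-completeness for a logic that contains PμTL.
- Hausmann and Schröder [7] gave a generic EXPTIME proof that also covers unguarded formulas.

The proof in [14] passes to guarded formulas, determinizes a word automaton over an alphabet of "gadgets", builds a parity game, and invokes memoryless determinacy and a game-solving algorithm. The most streamlined EXPTIME proof I know is that of [7]. It uses a tracking automaton and its co-determinization, a model-checking game, tableaux, a satisfiability game, and a nested fixpoint computation. The standard route for the ordinary μ-calculus likewise combines determinization or history-determinization with parity games [6].

Two earlier approaches to the ordinary μ-calculus avoid part of this machinery. Kozen [12] obtains finite models from well-quasi-orders, but without an exponential size bound. Kupferman and Vardi [13] remove Safra's determinization [17] from the algorithm, but their correctness proof still uses it to bound the size of a witness.

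### What is new

The contribution is a direct proof of the size bound (Sections 4 and 5). We attach to each state an ordering of its ranks. Among states that look alike, we keep one whose list of ranks is lexicographically least. Lemma 3 shows that this filtration is sound. To my knowledge, the lemma and the filtration are new.

As a result, the proof needs no word automata, games, tableaux or guarded normal form. Apart from basic facts about ordinals, it imports only two results:

- **Knaster–Tarski.** A monotone map $F$ on a powerset has a least fixpoint, contained in every $U$ with $F(U)\subseteq U$. It also has a greatest fixpoint, containing every $U$ with $U\subseteq F(U)$.
- **Khachiyan [11].** Rational linear programs can be solved in polynomial time.

No result about the ordinary μ-calculus is assumed. The gain is in simplicity: game-based algorithms achieve a smaller polynomial in the exponent.

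The other ingredients are standard, and are proved in full below. Signatures are due to Streett and Emerson [19]. Their use in Lemma 2 follows Emerson and Jutla [4] and Jurdziński [10]. The algorithm is Pratt's elimination method [16], applied to bounded ranks in the spirit of [13]. The translation of formulas is the usual one [20, 14]. Ordering objects by age is familiar from appearance records [5], from Piterman's compact Safra trees [15], and from Jungteerapanich's tableaux [9].

## 2. Definitions

A *Markov chain* $M=(S,T,L)$ has a finite or countable set $S$ of states. Each state $s$ has a probability distribution $T(s,\cdot)$ on $S$ and a set $L(s)$ of atoms. In [14] all chains are finite. By Theorem 1(a) and (c), allowing countable chains changes neither decision problem.

Throughout, ${\sim}\in\{>,\ge\}$ and $p\in[0,1]$. The formulas of PμTL are

$$f::=\top\mid\bot\mid a\mid\neg a\mid Z\mid f\wedge f\mid f\vee f\mid \mathsf X^{\sim p}f\mid\mu Z.f\mid\nu Z.f .$$

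The formula $\mathsf X^{\sim p}f$ holds at $s$ if $\sum_{t\models f}T(s,t)\sim p$. The binders $\mu$ and $\nu$ denote least and greatest fixpoints in $2^S$.

A *PAPA* $A=(Q,q_0,\delta,\Omega)$ has a finite state set $Q$, an initial state $q_0$, and a colouring $\Omega:Q\to\mathbb N$. Each transition condition $\delta(q)$ has one of the forms

$$\top,\quad\bot,\quad a,\quad\neg a,\quad q',\quad q'\wedge q'',\quad q'\vee q'',\quad \bigcirc^{\sim p}q'.$$

In [14] the colouring is partial, but every cycle of the automaton contains a coloured state. Giving the other states colour 0 therefore does not affect acceptance.

A set $Y\subseteq Q\times S$ *supports* $(q,s)$ if $\delta(q)$ is true under the following reading:

- $a$ means $a\in L(s)$;
- $q'$ means $(q',s)\in Y$;
- $\bigcirc^{\sim p}q'$ means $\sum_{t:\,(q',t)\in Y}T(s,t)\sim p$.

Support is preserved when $Y$ grows.

A *run* on $M$ is a directed graph with vertices labelled in $Q\times S$, such that each vertex's label is supported by the set of its successors' labels. A vertex labelled $(q,s)$ has colour $\Omega(q)$. The run is *accepting* if, on every infinite path, the largest colour seen infinitely often is even. The automaton *accepts* $(M,s)$ if some accepting run has a vertex labelled $(q_0,s)$.

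Unfolding the graph from that vertex and discarding unneeded successors gives a tree run as in [14]. Conversely, a tree run is a run. So this is the usual notion of acceptance.

Fix $A$ until the end of Section 6, and let $C$ be its set of odd colours.

## 3. Rankings

A *signature* is a tuple of ordinals $\sigma=(\sigma_c)_{c\in C}$, written in decreasing order of $c$. Let $\sigma|k$ be its prefix consisting of the coordinates $c\ge k$. We compare tuples of length at most $d$ lexicographically, counting a proper prefix as smaller. This is a well-order whose least element is the empty tuple $\varepsilon$.

Write $\sigma\rhd_q\tau$ if $\sigma|\Omega(q)\ge\tau|\Omega(q)$, with strict inequality when $\Omega(q)$ is odd.

Let $\rho$ be a partial map from $Q\times S$ to signatures. Define a graph $G_\rho$ on $\operatorname{dom}\rho$, with each vertex labelled by itself, by

$$(q,s)\to(q',t)\quad\text{iff}\quad\rho(q,s)\rhd_q\rho(q',t).$$

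Call $\rho$ a *ranking* of $M$ if $G_\rho$ is a run. For each $c\in C$ and each edge $u\to v$ of $G_\rho$ where $u$ has colour at most $c$, the definition gives

$$\rho(u)|c\ \ge\ \rho(v)|c,\quad\text{strictly if $u$ has colour $c$.}\tag{1}$$

**Lemma 2.**

(i) *If $\rho$ is a ranking, then $G_\rho$ is accepting.*

(ii) *If $G$ is an accepting run on $M$, then $M$ has a ranking whose domain is the set of labels of $G$. If $G$ has at most $K<\infty$ vertices, all coordinates of the ranking can be taken smaller than $K$.*

*Proof.* (i) Suppose that the largest recurring colour $c$ of an infinite path is odd. By (1), along a tail of the path the value $\rho(\cdot)|c$ never increases, and it decreases infinitely often. This is impossible in a well-order.

(ii) For $c\in C$, write $v\succ_c w$ if $G$ has a path $v=v_0\to\dots\to v_k=w$, with $k\ge1$, such that the largest colour among $v_0,\dots,v_{k-1}$ is $c$. Since $G$ is accepting, there is no infinite descending $\succ_c$-chain. We may therefore define ordinals

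$$\sigma_c(v)=\sup\{\sigma_c(w)+1: v\succ_c w\}.$$

They are smaller than $K$ if $G$ has at most $K$ vertices.

Let $v\to w$ be an edge, with $v$ labelled $(q,s)$. If $c\ge\Omega(q)$, then $w\succ_c w'$ implies $v\succ_c w'$, so $\sigma_c(v)\ge\sigma_c(w)$. If $c=\Omega(q)$, then $v\succ_c w$, so the inequality is strict. Hence $\sigma(v)\rhd_q\sigma(w)$.

Let $\rho(q,s)$ be the least $\sigma(v)$ over the vertices $v$ labelled $(q,s)$, and take a vertex $v$ attaining it. For each successor $w$ of $v$, with label $(q',t)$,

$$\rho(q,s)=\sigma(v)\rhd_q\sigma(w)\ge\rho(q',t).$$

So $(q,s)\to(q',t)$ is an edge of $G_\rho$. These labels $(q',t)$ together support $(q,s)$, so $G_\rho$ is a run. ∎

## 4. A lemma about lists

We want to shrink a model by redirecting transitions to a few representative states. If each state had only one rank, we could choose representatives of least rank. With several ranks, a redirection that lowers one may raise another. We use a list to say which ranks take precedence.

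Let $W$ be a well-ordered set with least element $0$. A *list* is a finite sequence of distinct elements of $W$. Two lists $\ell,\ell'$ are *similar* if they have the same length and $\ell[i]<\ell[j]\iff\ell'[i]<\ell'[j]$ for all positions $i,j$.

For a finite set $R\subseteq W$ containing $0$, obtain the list $\ell{\downarrow}R$ from $\ell$ as follows:

1. Round each entry down to the largest element of $R$ not exceeding it.
2. Append the elements of $R$ in increasing order.
3. Keep only the first occurrence of each value.

For example, $(7,0,5,9,3){\downarrow}\{0,4,8,10\}=(4,0,8,10)$. The list $\ell{\downarrow}R$ always enumerates $R$. It equals $\ell$ if $\ell$ already enumerates $R$.

A *marked list* is a pair $(\ell,x)$ where $x$ is an entry of $\ell$. There are two kinds of *move* from $(\ell,x)$ to $(\ell',x')$.

- **Step:** $\ell'=\ell{\downarrow}R$ for some $R$, and $x'\le x$.
- **Jump:** $\ell'$ is similar to $\ell$, $\ell'\le\ell$ lexicographically, and $x'$ has the same position in $\ell'$ as $x$ has in $\ell$.

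A jump may raise the value of the mark. Nevertheless, the following holds.

**Lemma 3.** *In an infinite sequence of moves on lists of bounded length, the value of the mark is eventually constant.*

*Proof.* Let $P$ be the longest sequence, possibly empty, that is a prefix of all but finitely many of the lists. Discard finitely many moves so that all lists begin with $P$. Write $x$ for the current mark, and adjoin an element $\infty$ above $W$.

If $b$ is an entry of $P$ or is $\infty$, then the inequality $x<b$, once true, stays true. Indeed, a step does not raise $x$, and a jump preserves comparisons between positions. Take the least such $b$ for which $x<b$ ever holds. After discarding finitely many more moves, at all times

$$x<b,\quad\text{and every entry of $P$ below $b$ is at most $x$.}\tag{2}$$

Let $y$ be the first entry of the current list that satisfies $x\le y<b$, and let $j$ be its position. Such an entry exists, since $x$ is one.

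A jump leaves $j$ unchanged. A step rounds $y$ down to some $y'$, and $x'\le y'<b$ because $x'\in R$ and $x'\le x\le y$. The value $y'$ ends up at a position at most $j$. It ends up strictly before position $j$ if any of the first $j$ entries is deleted.

Thus $j$ never increases, so it is eventually constant. From then on, steps delete none of the first $j$ entries and only round them down. Hence neither steps nor jumps increase the prefix of length $j$ lexicographically. Since $W^j$ is well-ordered, this prefix is eventually constant.

By maximality of $P$, we get $j\le|P|$. So eventually $y$ is a fixed entry of $P$ with $x\le y<b$. By (2), $x=y$. ∎

## 5. Small models: proof of Theorem 1(a)

Suppose $A$ accepts $(M,s_0)$, where $M=(S,T,L)$. By Lemma 2, $M$ has a ranking $\rho$ defined at $(q_0,s_0)$. For $s\in S$, put

$$R(s)=\{\varepsilon\}\cup\{\rho(q,s)|c:\ (q,s)\in\operatorname{dom}\rho,\ c\in C\}.$$

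Then $|R(s)|\le m$. We use lists over $W=\bigcup_s R(s)$, whose least element is $\varepsilon$.

**Representatives.** Consider all pairs $(s,\ell)$ in which $\ell$ is a list enumerating $R(s)$. The *shape* of such a pair records:

- the similarity class of $\ell$;
- the set of $q$ for which $\rho(q,s)$ is defined;
- for each such $q$ and each $c\in C$, the position of $\rho(q,s)|c$ in $\ell$.

There are at most $\sum_{j=1}^m j!\le m^m$ similarity classes, and so at most $m^m\cdot2^n\cdot m^{nd}\le N$ shapes. For each shape that occurs, choose as its *representative* a pair of that shape whose list is lexicographically least.

For a representative $\alpha=(s,\ell)$ and a state $t\in S$, define

$$\alpha\cdot t=\text{the representative with the same shape as }(t,\ \ell{\downarrow}R(t)).$$

Note that $\alpha\cdot s=\alpha$, because $\ell{\downarrow}R(s)=\ell$.

**The small chain.** The states of $M'$ are the representatives. For $\alpha=(s,\ell)$, put

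$$L'(\alpha)=L(s),\qquad T'(\alpha,\beta)=\sum_{t:\ \alpha\cdot t=\beta}T(s,t).$$

Define a graph $G'$ as follows. For each representative $\alpha=(s,\ell)$ and each vertex $(q,s)$ of $G_\rho$, there is a vertex $(q,\alpha)$, labelled by itself. For each edge $(q,s)\to(q',t)$ of $G_\rho$, there is an edge

$$(q,\alpha)\to(q',\alpha\cdot t).\tag{3}$$

The target is a vertex of $G'$, because shapes record where $\rho$ is defined. For the same reason, $G'$ has a vertex $(q_0,\alpha_0)$. It remains to show that $G'$ is an accepting run on $M'$.

**$G'$ is a run.** Let $\alpha=(s,\ell)$. We transfer the support of $(q,s)$ in $G_\rho$ to $(q,\alpha)$.

- Literals have the same truth value at $\alpha$ as at $s$.
- An edge $(q,s)\to(q',s)$ gives the edge $(q,\alpha)\to(q',\alpha)$, since $\alpha\cdot s=\alpha$.
- Suppose $\delta(q)=\bigcirc^{\sim p}q'$, and let $B=\{t:(q,s)\to(q',t)\}$. The set $\{\alpha\cdot t:t\in B\}$ has $T'(\alpha,\cdot)$-probability at least $\sum_{t\in B}T(s,t)$, so it meets the threshold.

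**$G'$ is accepting.** Suppose the largest recurring colour $c$ of some infinite path is odd. Pass to a tail on which all colours are at most $c$. To a vertex $(q,\alpha)$ with $\alpha=(s,\ell)$, associate the marked list $(\ell,\rho(q,s)|c)$.

Consider an edge (3) of the tail, and write $\alpha\cdot t=(s',\ell')$. It gives two moves:

$$\big(\ell,\ \rho(q,s)|c\big)\ \xrightarrow{\text{step}}\ \big(\ell{\downarrow}R(t),\ \rho(q',t)|c\big)\ \xrightarrow{\text{jump}}\ \big(\ell',\ \rho(q',s')|c\big).$$

The first is a step by (1), and it strictly lowers the mark when $\Omega(q)=c$. The second is a jump, because $(s',\ell')$ has the same shape as $(t,\ell{\downarrow}R(t))$ and has the least list for that shape.

We obtain an infinite sequence of moves, on lists of length at most $m$, in which the mark changes infinitely often. This contradicts Lemma 3. Hence $A$ accepts $(M',\alpha_0)$. ∎

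## 6. The algorithm: proof of Theorem 1(b)

Put $K=nN$. A *profile* is a partial map $\pi$ from $Q$ to $\{0,\dots,K-1\}^C$.

A set $\Gamma$ of profiles *justifies* $\pi$ if there are a set $\Lambda$ of atoms of $A$ and a probability distribution $\lambda$ on $\Gamma$ that make $\delta(q)$ true for every $q\in\operatorname{dom}\pi$, under the following reading:

- $a$ means $a\in\Lambda$;
- $q'$ means $\pi(q)\rhd_q\pi(q')$;
- $\bigcirc^{\sim p}q'$ means $\lambda\{\pi'\in\Gamma:\pi(q)\rhd_q\pi'(q')\}\sim p$.

A comparison with an undefined value counts as false.

> **Algorithm.** Start with the set $\Gamma$ of all profiles. While some $\pi\in\Gamma$ is not justified by $\Gamma$, delete it. Answer "nonempty" iff some remaining profile is defined at $q_0$.

**Soundness.** Suppose the answer is "nonempty". Make the final set $\Gamma$ into a Markov chain by giving each profile the label $\Lambda$ and the distribution $\lambda$ that justify it. Justification says exactly that $\rho(q,\pi)=\pi(q)$ is a ranking of this chain. By Lemma 2(i), $A$ accepts the chain at every profile defined at $q_0$.

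**Completeness.** Suppose $A$ accepts some pointed chain. Section 5 gives a chain $M'$ and an accepting run $G'$ with at most $K$ vertices, one of which is $(q_0,\alpha_0)$. By Lemma 2(ii), $M'$ has a ranking $\rho'$ that is defined at $(q_0,\alpha_0)$ and has all coordinates below $K$.

Put $\pi_\alpha=\rho'(\cdot,\alpha)$ for each state $\alpha$ of $M'$. Any set containing all these profiles justifies each $\pi_\alpha$: take the atoms of $A$ in $L'(\alpha)$, and the image of $T'(\alpha,\cdot)$ under $\beta\mapsto\pi_\beta$. So none of these profiles is ever deleted. Since $\pi_{\alpha_0}$ is defined at $q_0$, the answer is "nonempty".

**Running time.** Since $d\le n$, we have $\log K=O(n^2\log n)$. The number of profiles is therefore

$$\Pi=(K^d+1)^n=2^{O(n^4\log n)}.$$

The algorithm makes $O(\Pi^2)$ justification tests. In each test, try all of the at most $2^n$ sets $\Lambda$ and check the non-probabilistic conditions directly. What remains is to find a distribution $\lambda$ on at most $\Pi$ points that satisfies at most $n$ linear inequalities.

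Replace each strict bound "$>p$" by "$\ge p+\theta$", and maximize $\theta\in[0,1]$. The required distribution exists iff this linear program is feasible and has a positive optimum. The program has size polynomial in $\Pi$ and $|A|$, which gives the stated time bound. ∎

## 7. From formulas to automata: proof of Theorem 1(c)

Treat free variables as atoms. We define $A_f$ by induction on $f$, adding one new state, the initial one, for each node of the syntax tree.

- If $f$ is a constant, literal or variable, $A_f$ has one state, with colour 0 and transition condition $f$.
- If $f$ is $g\wedge h$, $g\vee h$ or $\mathsf X^{\sim p}g$, take disjoint copies of the automata for the arguments, with initial states $q_g$ and $q_h$. Add a state of colour 0 with condition $q_g\wedge q_h$, $q_g\vee q_h$ or $\bigcirc^{\sim p}q_g$, respectively.
- If $f$ is $\mu Z.g$ or $\nu Z.g$, add to $A_g$ a state $z$ with $\delta(z)=q_g$, and replace every transition condition $Z$ by $z$. Give $z$ the least colour above all those of $A_g$ that is odd for $\mu$ and even for $\nu$.

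This takes polynomial time. We show by induction, for all chains $M$, that $A_f$ accepts $(M,s)$ iff $f$ holds at $s$. We use tree runs. The first two cases follow directly from the definition of a run and the induction hypothesis.

In the fixpoint case, let $F(U)$ be the set of states satisfying $g$ when $Z$ is interpreted as $U\subseteq S$. The map $F$ is monotone. Let $V$ be the set of states at which $A_f$ accepts.

A *$U$-block at $s$* is a tree with root labelled $(z,s)$ that meets all conditions of an accepting tree run, with one exception: its other $z$-vertices are leaves, with labels in $\{z\}\times U$. Call these leaves *exits*. Deleting the root and the exits gives an accepting tree run of $A_g$ at $s$ with $Z$ interpreted as $U$, and this operation can be reversed. By the induction hypothesis,

$$\text{a $U$-block at $s$ exists}\iff s\in F(U).$$

An accepting tree run of $A_f$ splits at its $z$-vertices into $V$-blocks. Conversely, repeatedly attaching blocks at exits produces a run. Each infinite branch of that run either eventually stays in one block, or visits $z$ infinitely often. In the first case it satisfies the parity condition. In the second case its largest recurring colour is $\Omega(z)$.

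**Case $\nu$.** Let $U=F(U)$ be the greatest fixpoint. The top block of an accepting run shows that $V\subseteq F(V)$, so $V\subseteq U$. Conversely, from any $s\in U$ we can keep attaching $U$-blocks at all exits. The resulting run is accepting, since $\Omega(z)$ is even. So $U\subseteq V$.

**Case $\mu$.** Let $U=F(U)$ be the least fixpoint. Attaching accepting runs at the exits of a $V$-block shows that $F(V)\subseteq V$, so $U\subseteq V$. Conversely, suppose an accepting run starts at some $s\notin U$. Since $s\notin F(U)$, its top block has an exit at a state outside $U$. Repeating the argument from that exit gives a branch that visits $z$ infinitely often. This is impossible, since $\Omega(z)$ is odd. So $V\subseteq U$.

This proves (c) and completes the proof of Theorem 1. ∎

**Remark.** The operators $\mathsf X^{>0}$ and $\mathsf X^{\ge1}$ are the modalities $\Diamond$ and $\Box$ on the graph of positive-probability transitions. The argument therefore also reproves the EXPTIME upper bound [3] and the exponential model property for the ordinary modal μ-calculus [8], over countable structures in which every state has a successor.

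## References

1. S. Chakraborty, J.-P. Katoen. On the satisfiability of some simple probabilistic logics. *LICS*, 2016.
2. C. Cîrstea, C. Kupke, D. Pattinson. EXPTIME tableaux for the coalgebraic μ-calculus. *Logical Methods in Computer Science* 7(3:3), 2011. arXiv:1105.2246.
3. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM Journal on Computing* 29(1), 1999.
4. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS*, 1991.
5. Y. Gurevich, L. Harrington. Trees, automata, and games. *STOC*, 1982.
6. D. Hausmann, N. Piterman. A survey on satisfiability checking for the μ-calculus through tree automata. arXiv:2207.00517, 2022.
7. D. Hausmann, L. Schröder. Coalgebraic satisfiability checking for arithmetic μ-calculi. *Logical Methods in Computer Science* 20(3:9), 2024. arXiv:2212.11055.
8. D. Kozen. Results on the propositional μ-calculus. *Theoretical Computer Science* 27, 1983.
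9. N. Jungteerapanich. A tableau system for the modal μ-calculus. *TABLEAUX*, 2009.
10. M. Jurdziński. Small progress measures for solving parity games. *STACS*, 2000.
11. L. G. Khachiyan. A polynomial algorithm in linear programming. *Doklady Akademii Nauk SSSR* 244, 1979.
12. D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.
13. O. Kupferman, M. Y. Vardi. Safraless decision procedures. *FOCS*, 2005.
14. W. Liu, L. Song, J. Wang, L. Zhang. A simple probabilistic extension of modal mu-calculus. *IJCAI*, 2015. arXiv:1504.07737.
15. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3:5), 2007.
16. V. R. Pratt. Models of program logics. *FOCS*, 1979.
17. S. Safra. On the complexity of ω-automata. *FOCS*, 1988.
18. F. Song, Y. Zhang, T. Chen, Y. Tang, Z. Xu. Probabilistic alternating-time μ-calculus. *AAAI*, 2019.
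19. R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Information and Computation* 81, 1989.
20. T. Wilke. Alternating tree automata, parity games, and modal μ-calculus. *Bulletin of the Belgian Mathematical Society* 8(2), 2001.
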